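\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\app}{\mathrm{app}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Linear instability of vortex columns]{A short proof of the linear instability of vortex columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Albritton and O\.za\'nski on the existence, asymptotics and local uniqueness of the Leibovich--Stewartson ring modes of a vortex column. The original proof glues an inner solution to an outer one. We treat the Rayleigh operator on the whole half-line at once. After the addition of a rank-one term it is uniformly invertible, and each mode is the zero of a scalar holomorphic function. The argument removes the loss of $n^{\delta}$ from the original error bounds. It also yields unstable solutions of the Rayleigh equation for the Batchelor vortex in the whole range $0<q<\sqrt2$.
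\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec_intro}

In cylindrical coordinates $(r,\theta,z)$, any velocity field
\begin{equation}\label{column}
v=V(r)e_\theta+W(r)e_z
\end{equation}
is a stationary solution of the $3$D incompressible Euler equations, called a \emph{vortex column}. The standard example is Batchelor's model \cite{Batchelor} of the vortex shed by a wing,
\begin{equation}\label{batchelor}
V(r)=\frac qr\,(1-\ee^{-r^2}),\qquad W(r)=\ee^{-r^2}.
\end{equation}

Howard and Gupta \cite{HG} reduced the normal mode problem for \eqref{column} to a second order ODE. For a class of columns with $W=0$, Gallay and Smets \cite{GS} proved that there are no growing modes. Axial flow changes the picture. Growing modes of \eqref{batchelor} were computed by Lessen, Singh and Paillet \cite{LSP}, and Leibovich and Stewartson \cite{LS} found formally an infinite family of them at large wavenumber. These \emph{ring modes} live in a thin layer around a radius $r_0$, where they resemble Hermite functions of a complex argument. Albritton and O\.za\'nski \cite[Theorem~1.1]{AO} proved that the ring modes exist, obey the predicted asymptotics, and are locally unique.

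The purpose of this paper is to prove that theorem by a short and elementary argument. The second result of \cite{AO}, which passes from an unstable eigenvalue to nonlinear instability, is logically separate, and we do not revisit it.

\subsection{The Rayleigh equation}

Put $\Omega:=V/r$, $\Gamma:=rV$ and $q:=-\Gamma'/W'$. Consider a perturbation of \eqref{column} proportional to $\ee^{i(\alpha z-n\theta-\omega t)}$, with $n\in\N$ and $\beta:=\alpha/n>0$. It grows when $\im\omega>0$. If $u_r$ is its radial velocity, then the linearized Euler equations give, for $\phi:=r^{3/2}(1+\beta^2r^2)^{-1/2}u_r$, the \emph{Rayleigh equation} \cite{HG,LS,AO}
\begin{equation}\label{rayleigh}
\phi''=k\phi\quad\text{on }\R^+,\qquad
k:=pn^2\Big(1+\frac a{n\gamma}+\frac b{\gamma^2}+\frac d{n^2}\Big).
\end{equation}
Here $\gamma:=n\Lambda-\omega$, $\Lambda:=\beta W-\Omega$, $p:=\beta^2+r^{-2}$, and\footnote{In \cite{AO} the coefficients $a$ and $b$ are written in terms of $q$. Substituting $qW'=-\Gamma'$ gives the expressions used here.}
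\begin{equation}\label{abd}
a:=r\Big(\frac{r\Lambda'-2\Omega}{1+\beta^2r^2}\Big)',\quad
b:=-\frac{2\beta r\Omega\,(W'+\beta\Gamma')}{1+\beta^2r^2},\quad
d:=-\frac{1+10\beta^2r^2-3\beta^4r^4}{4(1+\beta^2r^2)^3}.
\end{equation}

\subsection{Linear instability}

Our hypotheses are those of \cite{AO}, with constant $q$ allowed.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Omega,W\in C^\infty([0,\infty))$, their derivatives of odd order vanish at $0$, and they tend to $0$ at infinity with all their derivatives. Also, $0<\inf q\le\sup q<\infty$.
\item The numbers $\beta,r_0>0$ satisfy $\Lambda'(r_0)=0$, $\Lambda''(r_0)>0$ and $b(r_0)>0$, and $\Lambda(r)\neq\Lambda(r_0)$ for every $r\in[0,\infty)\setminus\{r_0\}$.
\item $b'(r_0)=0$.
\end{enumerate}
\end{assumption}

We write $\Lambda_0,b_0,p_0$ for the values of $\Lambda,b,p$ at $r_0$. The eigenvalues predicted in \cite{LS} are $\omega_{\app}+\mu_m$, $m\geq1$, where
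\[
\omega_{\app}:=n\Lambda_0+ib_0^{1/2},\qquad
\mu_m:=(1-i)(2m-1)\Big(\frac{b_0^{1/2}\Lambda''(r_0)}{8p_0}\Big)^{1/2}n^{-1/2}.
\]
To describe the predicted eigenfunctions, let $H_m(y):=(-1)^{m-1}\ee^{y^2}(\dd/\dd y)^{m-1}\ee^{-y^2}$ be the Hermite polynomial of degree $m-1$, and set
\[
\Psi_m(x):=\exp\big(-\tfrac12\ee^{i\pi/4}x^2\big)H_m(\ee^{i\pi/8}x),\qquad
\ell:=\Big(\frac{b_0^{1/2}}{p_0\Lambda''(r_0)}\Big)^{1/4}n^{-3/4}.
\]
The $m$-th \emph{Weber function} is $w_m(r):=c_m\Psi_m((r-r_0)/\ell)$. The constant $c_m>0$ is fixed by $n^{3/8}\|w_m\|_{L^2(\R)}=1$ and does not depend on $n$.

\begin{thm}[Ring modes]\label{thm_main}
Let Assumption~\ref{ass} hold. For each $m\in\N$ and all sufficiently large $n$, equation \eqref{rayleigh} has a solution $(\phi_m,\omega_m)\in H^1_0(\R^+)\times\C$ with
\begin{gather}
n^{3/8}\|\phi_m-w_m\|_{L^2(\R^+)}\lesssim n^{-1/2},\label{est_phi}\\
\omega_m=\omega_{\app}+\mu_m+O(n^{-1}),\label{est_omega}
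\end{gather}
with constants independent of $n$.

Furthermore, let $M\in\N$ and $C_M:=M(b_0^{1/2}\Lambda''(r_0)/p_0)^{1/2}$, and let $n$ be sufficiently large depending on $M$. If $\psi\in H^1_0(\R^+)\setminus\{0\}$ solves \eqref{rayleigh} with $|\omega-\omega_{\app}|\le C_Mn^{-1/2}$, then there is $m\in\{1,\dots,M\}$ such that $\omega=\omega_m$ and $\psi\in\C\phi_m$.
\end{thm}

This contains \cite[Theorem~1.1]{AO}, where the errors in \eqref{est_phi} and \eqref{est_omega} are $O(n^{-1/2+\delta})$ and $O(n^{-1+\delta})$ for every $\delta>0$. With a few more lines we can dispense with condition (iii).

\begin{thm}[Ring modes without condition (iii)]\label{thm_general}
Under parts {\rm(i)} and {\rm(ii)} of Assumption~\ref{ass} alone, Theorem~\ref{thm_main} remains true with $n^{-1/4}$ on the right-hand side of \eqref{est_phi}.
\end{thm}

By Appendix~\ref{app_batchelor}, this covers the vortex \eqref{batchelor} whenever $q/2<\beta<1/q$. It therefore gives unstable solutions of \eqref{rayleigh} for every $0<q<\sqrt2$, the range predicted in \cite{LS}. In \cite{AO}, Assumption~\ref{ass} is verified for $q<\log2/\sqrt{1-\log2}\approx1.251$ and one value of $\beta$ for each $q$.

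\subsubsection{The method and earlier work}

The proof in \cite{AO} joins a solution near $r_0$ to a solution away from $r_0$ by cutoffs at two scales. The inner problem is solved in a Gaussian weighted space, using asymptotics of parabolic cylinder functions and Fredholm theory. The outer problem uses bounds on $k$ in three regimes, and uniqueness requires a second gluing scheme. The construction also provides weighted estimates for the glued system, which we do not pursue.

We do not decompose the solution. A single lower bound for $\re k+\im k$, valid on all of $\R^+$, makes normalized approximate solutions compact at the scale $\ell$. Their limits are identified by testing against the $\Psi_j$. It follows that the Rayleigh operator plus a rank-one term has a uniformly bounded inverse. This step needs no rate of convergence. The rates come afterwards from one explicit Gaussian function, and the same inverse gives both existence and uniqueness. The only outside tools are Hermite's equation, Hardy's inequality and the theorems of Rellich and Rouch\'e.

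Most of the ingredients have precedents. The scaling and the model equation are due to \cite{LS}. Two ideas are taken from \cite{AO}: coercivity should come from a combination of $\re k$ and $\im k$, and the eigenvalue should be found by Rouch\'e's theorem. Uniform invertibility by compactness is familiar from concentration problems, see \cite{FW}, and the rank-one correction is a form of the Grushin reduction \cite{SZ}. Lemma~\ref{lem_weber} is a known property of the complex harmonic oscillator, see \cite{Davies}, and we include its proof. The overall scheme is a harmonic approximation in the spirit of \cite{Simon}. Versions for complex potentials appear in \cite{AFHR,Malkov,ABM}, for operators that depend linearly on the spectral parameter, which \eqref{rayleigh} does not. No result of these papers is used below.

Theorem~\ref{thm_main} is proved in Section~\ref{sec_main}, and Theorem~\ref{thm_general} in Section~\ref{sec_general}.

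\section{Proof of Theorem~\ref{thm_main}}\label{sec_main}

Fix integers $1\le m\le M$. From now on $n$ is large. The constants $c,C>0$ and all implicit constants depend only on $M$, $v$, $\beta$ and $r_0$. We set
\[
\sigma:=b_0^{1/2},\qquad h:=\frac12\Big(\frac{\Lambda''(r_0)}{\sigma p_0\,n}\Big)^{1/2},\qquad \zeta_j:=(2j-1)\ee^{-i\pi/4}\quad(j\ge1).
\]
Then $h\sim n^{-1/2}$ and $\ell\sim h^{3/2}$, and the definitions give
\begin{equation}\label{scales}
n^2p_0\ell^2=\frac1{2h},\qquad \frac{n\Lambda''(r_0)\ell^2}{2\sigma}=h,\qquad \mu_j=\sigma h\zeta_j,\qquad C_Mn^{-1/2}=2M\sigma h .
\end{equation}
In the variables
\[
r=r_0+\ell x,\qquad \omega=\omega_{\app}+\sigma h\zeta,
\]
the disc in the theorem is $|\zeta|\le2M$, and \eqref{rayleigh} reads
\begin{equation}\label{rescaled}
L_\zeta u:=-u''+Ku=0\quad\text{on }I:=(-r_0/\ell,\infty),\qquad K:=\ell^2k .
\end{equation}
Elements of $H^1_0(I)$ are extended by zero to $\R$. We write $H^{-1}(I)$ for the dual of $H^1_0(I)$, and $\langle\cdot,\cdot\rangle$ for the \emph{bilinear} pairing.

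The proof has the following steps.
\begin{itemize}
\item Section~\ref{sec_potential}: $K$ is close to $i(x^2-\zeta)$, and $\re K+\im K$ is confining.
\item Section~\ref{sec_weber}: the eigenfunctions $\Psi_j$ of the limit problem are complete.
\item Section~\ref{sec_inverse}: a rank-one modification of $L_\zeta$ is uniformly invertible.
\item Section~\ref{sec_reduced}: the problem becomes a scalar equation, which gives both parts of the theorem.
\end{itemize}

\subsection{The potential}\label{sec_potential}

Let $\rho:=r/r_0=1+\ell x/r_0$. Multiplying by $\rho^2$ removes the singularity of $K$ on the axis.

\begin{lemma}[Bounds on $K$]\label{lem_potential}
For all $x\in I$ and $|\zeta|\le2M$,
\begin{gather}
|\rho^2K-i(x^2-\zeta)|\le Ch(1+x^6),\label{approx}\\
\re K+\im K\ge c\min(x^2,h^{-1})-C.\label{confine}
\end{gather}
For each $n$, the operator $L_\zeta\colon H^1_0(I)\to H^{-1}(I)$ is bounded, and it is holomorphic in $|\zeta|<2M$.
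\end{lemma}

\begin{proof}
By \eqref{abd} and Assumption~\ref{ass}(i), the functions $a,b,d$ are smooth and bounded on $[0,\infty)$, and $b\to0$ at infinity; for $b$ we use $|\Gamma'|\lesssim|W'|$. By (ii) and the intermediate value theorem, $\Lambda>\Lambda_0$ except at $r_0$. Put
\[
s:=n(\Lambda-\Lambda_0)/\sigma\ge0,\qquad t:=s-h\zeta .
\]
Then $\gamma=-i\sigma(1+it)$ and $|1+it|\ge\frac12|1+is|\ge\frac12$. Since $n^{-1}\sim h^2$, we obtain from \eqref{rayleigh} and \eqref{scales}
\begin{equation}\label{KF}
K=\frac p{p_0}\,\frac F{2h},\qquad F=1-\frac b{b_0(1+it)^2}+O(h^2).
\end{equation}
The function $K/p$ is a polynomial in $1/\gamma$ with bounded coefficients, and $|\gamma|\geq\sigma/2$. So it is a holomorphic function of $\zeta$ with values in $L^\infty(I)$. By Hardy's inequality, multiplication by $p=\beta^2+r^{-2}$ is bounded from $H^1_0$ to $H^{-1}$. This proves the last assertion.

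\smallskip
\emph{Proof of \eqref{approx}.} We apply Taylor's formula at $r_0$, using \eqref{scales} and $\Lambda'(r_0)=b'(r_0)=0$. Since $\Lambda$ and $b$ are smooth and bounded, the remainder bounds hold on all of $I$:
\begin{equation}\label{taylor}
s=hx^2+O(h^{5/2}|x|^3),\qquad |t|\lesssim h(1+x^2),\qquad b/b_0=1+O(h^3x^2).
\end{equation}
Also $(1+it)^{-2}=1-2it+O(|t|^2)$, uniformly for $|1+it|\ge\frac12$. Hence
\[
\frac F{2h}=i(x^2-\zeta)+O\big(h(1+x^4)\big).
\]
Multiplying by $\rho^2p/p_0=(1+\beta^2r^2)/(1+\beta^2r_0^2)=1+O(h(1+x^2))$ gives \eqref{approx}.

\smallskip
\emph{Proof of \eqref{confine}.} Fix $r_1>r_0$ such that $|b|\le b_0/16$ on $[r_1,\infty)$. On that interval $|F-1|\le\frac14+O(h^2)$, so $\re F+\im F\ge\frac12$.

On $[0,r_1]$ we have $\Lambda-\Lambda_0\gtrsim(r-r_0)^2$. Therefore $s\gtrsim hx^2$ and $|b-b_0|\lesssim|r-r_0|\lesssim h\sqrt s\lesssim h|1+it|^2$. So replacing $b$ by $b_0$, and then $t$ by $s$, changes $F$ by $O(h)$. That is, $F=1-(1+is)^{-2}+O(h)$, and
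\[
\re F+\im F=1-\frac{1-2s-s^2}{(1+s^2)^2}+O(h)\ge\min(2s,1)-Ch .
\]
Combining the two regions with \eqref{KF}, we get
\[
\re K+\im K\ge p\,\big(c\min(x^2,h^{-1})-C\big)\quad\text{on }I.
\]
Where the bracket is nonnegative, we use $p\ge\beta^2$. Where it is negative, $|x|\lesssim1$ and so $p\le2p_0$. This gives \eqref{confine}.
\end{proof}

\subsection{The Weber functions}\label{sec_weber}

The entire function $G(y)=\ee^{-y^2/2}H_j(y)$ solves Hermite's equation $-G''+y^2G=(2j-1)G$. Setting $y=\ee^{i\pi/8}x$, we see that the Schwartz function $\Psi_j$ satisfies
\begin{equation}\label{weber}
-\Psi_j''+i(x^2-\zeta)\Psi_j=i(\zeta_j-\zeta)\Psi_j .
\end{equation}

\begin{lemma}[Completeness]\label{lem_weber}
If $u\in L^2(\R)$ and $\int u\Psi_j=0$ for all $j\ge1$, then $u=0$. Moreover, $\int_\R\Psi_m^2\ne0$.
\end{lemma}

\begin{proof}
Since $H_j$ has degree $j-1$, all moments of $u\Psi_1$ vanish. As $|\Psi_1|$ is a Gaussian, the Fourier transform of $u\Psi_1$ is entire, and all its derivatives vanish at the origin. Thus $u=0$.

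By \eqref{weber} and integration by parts, $\int\Psi_m\Psi_j=0$ for $j\ne m$. If this held for $j=m$ too, the first assertion would give $\Psi_m=0$.
\end{proof}

\subsection{The modified operator}\label{sec_inverse}

Write $\Psi:=\Psi_m$ and $J:=\int_\R\Psi^2\neq0$. We define $T_\zeta\colon H^1_0(I)\to H^{-1}(I)$ by
\begin{equation}\label{defT}
T_\zeta u:=L_\zeta u+\kappa(\zeta)\Big(\int u\Psi\Big)\Psi,\qquad\text{where}\quad i(\zeta_m-\zeta)+\kappa(\zeta)J=1 .
\end{equation}
By \eqref{weber}, this choice of $\kappa$ makes $\Psi$ a fixed point of the formal limit of $T_\zeta$. Note that $T_\zeta$ is symmetric: $\langle T_\zeta u,\varphi\rangle=\langle T_\zeta\varphi,u\rangle$. We let $\zeta$ range over the compact set
\[
D_m:=\{\zeta\in\C:\ |\zeta|\le2M,\ \ |\zeta-\zeta_j|\ge1\text{ for all }j\ne m\}.
\]

\begin{lemma}[Uniform invertibility]\label{lem_inverse}
For all large $n$ and all $\zeta\in D_m$, the operator $T_\zeta$ is invertible and $\|T_\zeta^{-1}\|_{H^{-1}\to H^1_0}\le C$.
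\end{lemma}

\begin{proof}
It is enough to show that $\|u\|_{H^1}\le C\|T_\zeta u\|_{H^{-1}}$. Indeed, $T_\zeta$ is then injective with closed range. By symmetry, any $\varphi\in H^1_0(I)$ that annihilates the range lies in the kernel, so $T_\zeta$ is onto.

Suppose that the bound fails. Then along a sequence $n\to\infty$ there are $\zeta^{(n)}\to\zeta\in D_m$ and $u_n\in H^1_0(I)$ with $\|u_n\|_{H^1}=1$ and $\|T_{\zeta^{(n)}}u_n\|_{H^{-1}}\to0$. We add the real and imaginary parts of $\langle T_{\zeta^{(n)}}u_n,\overline{u_n}\rangle=o(1)$. The rank-one term is $O(\|u_n\|_{L^2}^2)$, so \eqref{confine} gives
\begin{equation}\label{energy}
1+c\int\min(x^2,h^{-1})|u_n|^2\le C\|u_n\|_{L^2}^2+o(1).
\end{equation}
In particular $\limsup_n\int_{|x|>R}|u_n|^2\lesssim R^{-2}$ for every $R>0$. By Rellich's theorem, a subsequence converges in $L^2(\R)$ to some $u$, and $u\ne0$ by \eqref{energy}.

By \eqref{approx}, the potentials converge to $i(x^2-\zeta)$ uniformly on compact sets. Passing to the limit in $\langle T_{\zeta^{(n)}}u_n,\varphi\rangle$, we obtain
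\[
\int u\,\big(-\varphi''+i(x^2-\zeta)\varphi\big)+\kappa(\zeta)\int u\Psi\int\varphi\Psi=0
\]
for $\varphi\in C_c^\infty(\R)$, and then by density for every Schwartz function $\varphi$. Taking $\varphi=\Psi$ and using \eqref{weber} and \eqref{defT}, we get $\int u\Psi=0$. Taking $\varphi=\Psi_j$ with $j\ne m$, we then get $(\zeta_j-\zeta)\int u\Psi_j=0$, and $\zeta\ne\zeta_j$ because $\zeta\in D_m$. Lemma~\ref{lem_weber} now yields $u=0$, a contradiction.
\end{proof}

\subsection{The reduced equation}\label{sec_reduced}

For $\zeta\in D_m$ we set
\[
u_\zeta:=T_\zeta^{-1}\Psi,\qquad f(\zeta):=1-\kappa(\zeta)\int u_\zeta\Psi,\qquad\text{so that}\quad L_\zeta u_\zeta=f(\zeta)\Psi .
\]
If $L_\zeta u=0$, then $T_\zeta u$ is a multiple of $\Psi$, so $u$ is a multiple of $u_\zeta$. Since $u_\zeta\neq0$, we conclude that
\begin{equation}\label{kernel}
\ker L_\zeta=\begin{cases}\C u_\zeta&\text{if }f(\zeta)=0,\\ \{0\}&\text{if }f(\zeta)\ne0.\end{cases}
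\end{equation}

\begin{lemma}[Solution of the reduced equation]\label{lem_reduced}
For large $n$, the function $f$ has exactly one zero $\zeta_m^*$ in $D_m$. It satisfies $|\zeta_m^*-\zeta_m|\lesssim h$ and $\|u_{\zeta_m^*}-\Psi\|_{H^1(I)}\lesssim h$.
\end{lemma}

\begin{proof}
The function $g:=\rho^2\Psi|_I$ belongs to $H^1_0(I)$. Since $\rho=1+\ell x/r_0$ and $\Psi$ is a Schwartz function, we have $\|g-\Psi\|_{H^2(I)}\lesssim h$ and $\int_Ig\Psi=J+O(h)$. By \eqref{approx} and \eqref{weber},
\[
L_\zeta g=-g''+\rho^2K\Psi=i(\zeta_m-\zeta)\Psi+O_{L^2}(h).
\]
Hence $T_\zeta g=\Psi+O_{L^2}(h)$ by \eqref{defT}, and Lemma~\ref{lem_inverse} gives $\|u_\zeta-g\|_{H^1}\lesssim h$. Therefore, uniformly in $\zeta\in D_m$,
\begin{equation}\label{est_u}
\|u_\zeta-\Psi\|_{H^1(I)}\lesssim h
\end{equation}
and
\begin{equation}\label{est_f}
f(\zeta)=1-\kappa(\zeta)J+O(h)=i(\zeta_m-\zeta)+O(h).
\end{equation}
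So every zero of $f$ in $D_m$ is within $O(h)$ of $\zeta_m$. The disc $|\zeta-\zeta_m|\le\frac12$ lies in the interior of $D_m$, where $T_\zeta^{-1}$ and $f$ are holomorphic by Lemmas~\ref{lem_potential} and~\ref{lem_inverse}. By \eqref{est_f} and Rouch\'e's theorem, $f$ has exactly one zero in this disc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
\emph{Existence.} Set
\[
\omega_m:=\omega_{\app}+\sigma h\zeta_m^*,\qquad \phi_m(r):=c_mu_{\zeta_m^*}\big((r-r_0)/\ell\big).
\]
By \eqref{kernel}, this pair solves \eqref{rayleigh}. It does not depend on $M\geq m$, because $u_\zeta$ and $f$ do not. By \eqref{scales} and Lemma~\ref{lem_reduced}, we have $\omega_m-\omega_{\app}-\mu_m=\sigma h(\zeta_m^*-\zeta_m)=O(n^{-1})$ and
\[
n^{3/8}\|\phi_m-w_m\|_{L^2(\R^+)}=c_mn^{3/8}\ell^{1/2}\|u_{\zeta_m^*}-\Psi\|_{L^2(I)}\lesssim n^{-1/2}.
\]

\emph{Uniqueness.} Let $n$ be so large that the above applies to each of $m=1,\dots,M$. The points $\zeta_j$ are at distance at least $2$ from each other, and $|\zeta_j|\ge2M+1$ for $j>M$. So if $|\zeta|\le2M$, then at most one $\zeta_j$ is at distance less than $1$ from $\zeta$, and it has $j\le M$. Thus $D_1,\dots,D_M$ cover the disc $|\zeta|\le2M$. A solution $(\psi,\omega)$ as in the theorem therefore rescales to a nonzero element of $\ker L_\zeta$ with $\zeta\in D_m$ for some $m\le M$. By \eqref{kernel} and Lemma~\ref{lem_reduced}, $\zeta=\zeta_m^*$. Hence $\omega=\omega_m$ and $\psi\in\C\phi_m$.
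\end{proof}

\section{Proof of Theorem~\ref{thm_general}}\label{sec_general}

The condition $b'(r_0)=0$ was used only in the expansion of $b$ in \eqref{taylor}. Without it, $b/b_0$ contains the additional term $b'(r_0)\ell x/b_0$. Since $(1+it)^{-2}=1+O(h(1+x^2))$, the bound \eqref{approx} becomes
\[
|\rho^2K-i(x^2-\zeta)-\varepsilon x|\le Ch(1+x^6),\qquad \varepsilon:=-\frac{b'(r_0)\ell}{2b_0h}=O(h^{1/2}).
\]
The bound \eqref{confine} is unchanged, and the potentials have the same local uniform limit. So Lemma~\ref{lem_inverse} and \eqref{kernel} still hold. In the proof of Lemma~\ref{lem_reduced} we now find
\[
T_\zeta g=\Psi+\varepsilon x\Psi+O_{L^2}(h),
\]
and \eqref{est_u} holds with $h^{1/2}\sim n^{-1/4}$ in place of $h$. By the symmetry of $T_\zeta$,
\[
\int u_\zeta\Psi+\varepsilon\int xu_\zeta\Psi+O(h)=\langle T_\zeta g,u_\zeta\rangle=\langle T_\zeta u_\zeta,g\rangle=\int_Ig\Psi=J+O(h).
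\]
Since $\Psi^2$ is even, $\int xu_\zeta\Psi=\int_\R x\Psi^2+O(h^{1/2})=O(h^{1/2})$. Thus $\int u_\zeta\Psi=J+O(h)$, and \eqref{est_f} holds as written. The rest of the proof is the same. \qed

\appendix

\section{The Batchelor vortex}\label{app_batchelor}

For the profile \eqref{batchelor} with $q>0$, the ratio $-\Gamma'/W'$ equals the constant $q$, and Assumption~\ref{ass}(i) holds. We compute
\[
\Lambda'(r)=2r\ee^{-r^2}\big(qE(r^2)-\beta\big),\qquad
b(r)=\frac{4\beta q(1-\beta q)(1-\ee^{-r^2})\ee^{-r^2}}{1+\beta^2r^2},
\]
where $E(y):=(\ee^y-1-y)/y^2=\sum_{j\ge0}y^j/(j+2)!$. The function $E$ increases from $\frac12$ to $\infty$ on $[0,\infty)$, with $E'>0$. So for $\beta>q/2$ the derivative $\Lambda'$ has exactly one positive zero $r_0$. This point is the strict global minimum of $\Lambda$, and $\Lambda''(r_0)>0$. For $\beta<1/q$ we have $b(r_0)>0$. Hence Assumption~\ref{ass}(ii) holds whenever $q/2<\beta<1/q$, and such $\beta$ exist exactly when $q<\sqrt2$.

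\end{document}
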